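\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\result}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}

\begin{document}

\title{Classification of diagonalizable $pp$-waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $pp$-waves which admit orthogonal coordinates are determined in every
dimension, locally and off a nowhere dense set. They correspond to
one-parameter families of Euclidean orthogonal nets with parallel coordinate
lines. In four-dimensional vacuum only the plane waves of constant
polarization and the axisymmetric waves remain. Waves with sources, impulsive
waves and shock waves are also treated.

PACS No. 04.20.Jb, 04.30.-w
\end{abstract}

\section{Introduction}

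The $pp$-waves \cite{brinkmann},\cite{exact} are the spacetimes of dimension
$n+2$ with line element
\begin{equation}
ds^2=2\,du\,dW+2H(u,\X)\,du^2-d\X\cdot d\X ,\qquad \X\in\mathbb{R}^n .
\label{brink}
\end{equation}
The null vector $\ell=\partial_W$ is covariantly constant. The curvature is
given by the Hessian of $H$ with respect to $\X$, and the vacuum equation is
$\Delta H=0$. For $n=2$ the Petrov type is $N$ where the two eigenvalues of
$\Hess H$ differ.

In the study of colliding waves \cite{griffiths} one prefers the line element
\begin{equation}
ds^2=2\,du\,dv-\sum_{i=1}^n a_i(u,x)^2\,(dx^i)^2 ,
\label{rosen}
\end{equation}
which is diagonal in $t=(v+u)/\sqrt2$, $z=(v-u)/\sqrt2$. We call it a diagonal
Rosen form. For plane waves of constant polarization it is due to Rosen
\cite{rosen}. Ivanov \cite{ivanov} obtained it for $n=2$ when $H$ is
axisymmetric or additively separable, and applied it to head-on collisions
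\cite{ivanov2}. He kept $u$ as a coordinate and used only the simplest
solutions of the transformation equations. He therefore left open whether axial
symmetry is necessary.

More general transformations of Rosen type are known, but their transverse
metric is usually not diagonal. Continuous forms of impulsive waves were given
by Aichelburg and Balasin \cite{ab} and by Podolsk\'y and Vesel\'y \cite{pv}.
Minguzzi \cite{minguzzi} related Rosen coordinates for an arbitrary profile to
the solutions of a Hamilton--Jacobi equation. On the geometrical side, every
Riemannian three-metric can be diagonalized locally \cite{dy}, while for
analytic four-metrics a block-diagonal form is available \cite{gv}.
Obstructions to a fully diagonal form in four and more dimensions were studied
by Tod \cite{tod} and by Gauduchon and Moroianu \cite{gm}. The use of the
curvature components with four distinct indices comes from this line of work.
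We have not been able to consult the text of \cite{tod}, and some of our
non-diagonalizable examples may appear there. We know of no earlier
classification of the diagonalizable $pp$-waves.

Here we give such a classification, with no restriction on the coordinate
transformation. In section 2 we construct all diagonal Rosen forms. In section
3 we prove that arbitrary orthogonal coordinates give no further waves. Both
results hold for every $n$. In section 4 we solve the vacuum equation in four
dimensions and find that the waves of Rosen and Ivanov are the only solutions.
The remaining sections deal with sources, in whose presence no transverse
symmetry is needed. All considerations are local, and all metrics and
coordinates are smooth unless the contrary is stated. Letter subscripts such as
$u,x,y$ denote partial derivatives, and there is no summation convention.

\section{Rosen transformation without symmetry}

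Let (\ref{brink}) and (\ref{rosen}) be the same metric, with the same function
$u$. The gradient of $u$ equals both $\partial_W$ and $\partial_v$, so the
transformation has the form
\begin{equation}
\X=\X(u,x),\qquad W=v+S(u,x).
\label{transf}
\end{equation}
It takes (\ref{brink}) into (\ref{rosen}) exactly when
\begin{equation}
\partial_iS=\X_u\cdot\partial_i\X,\qquad
S_u=\tfrac12\X_u\cdot\X_u-H,\qquad
\partial_i\X\cdot\partial_j\X=a_i^2\delta_{ij}.
\label{cond}
\end{equation}
The integrability conditions of the first two equations are
\begin{equation}
\X_{uu}=-\nabla H,\qquad
\partial_i\X_u\cdot\partial_j\X=\partial_j\X_u\cdot\partial_i\X .
\label{integ}
\end{equation}
So far this is the Hamilton--Jacobi description of \cite{minguzzi}. Indeed,
when $S$ is regarded as a function of $u$ and $\X$, it satisfies
\begin{equation}
\nabla S=\X_u,\qquad S_u+\tfrac12|\nabla S|^2+H=0 .
\label{hj}
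\end{equation}

The last equation in (\ref{cond}) says that $\partial_i\X=a_i\e_i$ with an
orthonormal frame $\e_i$. For $i\ne j$ its $u$-derivative shows that
$\partial_i\X_u\cdot\partial_j\X$ is antisymmetric in $i,j$. By (\ref{integ})
it is also symmetric, so it vanishes. Thus $\partial_u\e_i$ is orthogonal to
every $\e_j$, and the frame does not depend on $u$.

Conversely, let $\partial_i\X=a_i(u,x)\e_i(x)$ with $a_i\neq0$. Then the second
condition in (\ref{integ}) holds, and the first equation in (\ref{cond}) can be
solved for $S$, up to a function of $u$. The second equation in (\ref{cond})
now defines $H$, which necessarily obeys $\nabla H=-\X_{uu}$. We have proved
the following.

\result{Theorem 1}{The wave (\ref{brink}) has a diagonal Rosen form if and
only if there is a family of local diffeomorphisms $x\mapsto\X(u,x)$ such that
\begin{equation}
\partial_i\X=a_i(u,x)\,\e_i(x),\qquad \X_{uu}=-\nabla H ,
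\label{main}
\end{equation}
with an orthonormal frame $\e_i$ independent of $u$. Every family which
satisfies the first equation satisfies the second for some $H$, unique up to a
function of $u$.}

Orthogonal nets with the same frame $\e_i(x)$ are known in classical geometry
as Combescure transforms of one another \cite{darboux},\cite{bs}. Take any net,
and define its rotation coefficients by $\partial_j\e_i=\beta_{ij}\e_j$,
$i\neq j$. The first equation in (\ref{main}) is integrable precisely when
\begin{equation}
\partial_ja_i=\beta_{ji}\,a_j,\qquad i\neq j .
\label{lame}
\end{equation}
This linear system has a unique local solution when each $a_i$ is prescribed on
the $x^i$-axis \cite{darboux}. The data may depend on $u$ in any way.
Therefore all diagonal Rosen forms are obtained from one Euclidean net and $n$
arbitrary functions of two variables. No equation of motion has to be solved.

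The curvature follows by applying $\partial_i$ to the second equation in
(\ref{main}):
\begin{equation}
(\Hess H)\,\e_i=-\frac{\partial_u^2a_i}{a_i}\,\e_i .
\label{eigen}
\end{equation}
The coordinate lines are thus tangent to the principal directions of the tidal
force.

For $n=2$ we write $(x,y)$ and $(a,b)$ for the coordinates and the
coefficients, and put $\e_1=(\cos\theta,\sin\theta)$,
$\e_2=(-\sin\theta,\cos\theta)$. Then
\begin{equation}
ds^2=2\,du\,dv-a^2dx^2-b^2dy^2,\qquad
a_y=-\theta_x\,b,\qquad b_x=\theta_y\,a .
\label{four}
\end{equation}
The three functions $\theta(x,y)$, $a(u,x,0)$ and $b(u,0,y)$ are free, apart
from $ab\neq0$. The two cases in \cite{ivanov} are $\theta=0$ and $\theta=y$
with $b_y=0$.

\section{Arbitrary orthogonal coordinates}

Suppose now that a $pp$-wave is diagonal in some coordinates
$\xi^0,\dots,\xi^{n+1}$, which need not be adapted to $\ell$. We shall use the
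invariant characterization of $pp$-waves (see \cite{gl}, section 3). A
Lorentzian metric can be put locally in the form (\ref{brink}), with
$\ell=\partial_W$, if and only if $\ell$ is a covariantly constant null vector
and $R(Y,Y')=0$ for all $Y,Y'$ orthogonal to $\ell$.

The covariant components of $\ell$ are $\ell_i=\partial u/\partial\xi^i$.
Remove the boundaries of the open sets $\{\ell_i\neq0\}$, which are nowhere
dense. Near any remaining point there is a set of indices $I$ such that
$\ell_i\neq0$ for $i\in I$ and $\ell_j\equiv0$ for $j\notin I$. Since $\ell$ is
null, $I$ contains the timelike index and at least one more. For $i\neq j$ the
equation $\nabla_j\ell_i=0$ reads
\begin{equation}
2\partial_j\ell_i=\ell_i\,\partial_j\ln|g_{ii}|+\ell_j\,\partial_i\ln|g_{jj}| .
\end{equation}
If $i\in I$ and $j\notin I$, then $\partial_j\ell_i=\partial_i\ell_j=0$, and
this gives $\partial_jg_{ii}=0$. Consequently
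\begin{equation}
ds^2=ds_I^2-\sum_{j\notin I}h_j^2\,(d\xi^j)^2 ,
\label{split}
\end{equation}
where $ds_I^2$ and $u$ involve only the coordinates with indices in $I$. The
submanifolds on which the other coordinates are constant are totally geodesic,
and $\ell$ is tangent to them. Their curvature is the restriction of the
spacetime curvature. Hence $ds_I^2$ is itself a $pp$-wave, with the same $u$,
some profile $\tilde H$ and transverse dimension $|I|-2$.

Let us show that $ds_I^2$ has a diagonal Rosen form. For $|I|=2$ the profile
depends only on $u$ and is absorbed in $W$. For $|I|=3$ there is one transverse
coordinate. We solve $\X_{uu}=-\nabla\tilde H$ with $\X=x$ and $\X_u=0$ at some
$u=u_0$, and Theorem 1 applies because the frame is trivial.

Let $|I|\geq4$, and let all indices run over $I$. Up to an overall sign the
curvature of $ds_I^2$ is
\begin{equation}
R_{ijkl}=\ell_i\ell_kQ_{jl}+\ell_j\ell_lQ_{ik}
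-\ell_i\ell_lQ_{jk}-\ell_j\ell_kQ_{il},
\end{equation}
where $Q=\sum_{a,b}(\Hess\tilde H)_{ab}\,dX^adX^b$, so that $Q(\ell,\cdot)=0$.
In orthogonal coordinates $\nabla_i\partial_j$ lies in the span of $\partial_i$
and $\partial_j$ for $i\neq j$. It follows that $R_{ijkl}=0$ when the four
indices are distinct. With $q_{ij}=Q_{ij}/(\ell_i\ell_j)$ this becomes
\begin{equation}
q_{ik}-q_{jk}=q_{il}-q_{jl}.
\end{equation}
Therefore $c_i=\frac12(q_{ij}+q_{ik}-q_{jk})$ does not depend on the choice of
distinct $j,k\neq i$, and $q_{ij}=c_i+c_j$ for $i\neq j$. Putting
$C_i=c_i\ell_i$ we obtain
\begin{equation}
Q_{ij}=d_i\,g_{ij}+\ell_iC_j+C_i\ell_j
\label{Q}
\end{equation}
with some functions $d_i$. Contraction with the null vector $\ell^j$ gives
$(d_i+C\cdot\ell)\ell_i=0$. No $\ell_i$ vanishes, so all the $d_i$ are equal.

We now evaluate (\ref{Q}) on the vectors $\partial/\partial X^a$, which are
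orthogonal to $\ell$, and find
$(\Hess\tilde H)_{ab}=\lambda\,\delta_{ab}$. There are at least two transverse
coordinates, so the symmetry of the third derivatives of $\tilde H$ forces
$\lambda=\lambda(u)$. The equation $\X_{uu}=-\nabla\tilde H$ is then linear and
has solutions $\X=\Z(u)+\nu(u)x$ with $\nu_{uu}=-\lambda\nu$ and $\nu\neq0$.
Their frame is constant, and Theorem 1 applies again.

In every case we substitute the diagonal Rosen form of $ds_I^2$ into
(\ref{split}). The vector $\partial_v$ is the gradient of $u$ in the full
metric. It is therefore the Killing vector $\ell$, and the $h_j$ do not depend
on $v$. The result is of the form (\ref{rosen}).

\result{Theorem 2}{If a $pp$-wave of any dimension has orthogonal coordinates
in a region, then it has a diagonal Rosen form near every point of a dense open
subset of that region.}

The conditions (\ref{main}) are thus necessary as well as sufficient for
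diagonalization. For instance, let $H$ be quadratic in $\X$. By (\ref{eigen})
the matrices $\Hess H$ at neighbouring values of $u$ must then have common
eigenvectors, so they must commute.

\section{Vacuum waves}

From now on $n=2$ and $\X=(X,Y)$. We assume that
\begin{equation}
\Delta H=2\mu(u).
\label{vac}
\end{equation}
Vacuum is the case $\mu=0$. An arbitrary $\mu$ costs no extra work, and it
includes the null Maxwell fields which are constant over the wave surfaces. We
consider a region of type $N$. For $\mu=0$ this just means that the curvature
does not vanish.

Let the wave have the form (\ref{four}). By (\ref{eigen}) and (\ref{vac}),
\begin{equation}
a_{uu}=(k-\mu)a,\qquad b_{uu}=-(k+\mu)b
\label{ab}
\end{equation}
with a function $k(u,x,y)\neq0$. Introduce
\begin{equation}
A=\frac{a_u}{a},\quad B=\frac{b_u}{b},\quad \sigma=A-B,\quad
M=-\frac{a_y}{a}=\frac ba\,\theta_x,\quad N=\frac{b_x}{b}=\frac ab\,\theta_y .
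\end{equation}
Since $\theta$ does not depend on $u$, we have
\begin{equation}
M_u=-\sigma M,\qquad N_u=\sigma N,\qquad A_y=\sigma M,\qquad B_x=\sigma N .
\label{MN}
\end{equation}
Eqs.\ (\ref{ab}) read $A_u+A^2=k-\mu$ and $B_u+B^2=-k-\mu$. Their difference is
\begin{equation}
\sigma_u+\sigma(A+B)=2k .
\label{shear}
\end{equation}
We differentiate the equation for $A$ in $y$ and the equation for $B$ in $x$.
With the help of (\ref{MN}) and (\ref{shear}) this gives
\begin{equation}
k_y=2kM,\qquad k_x=-2kN,\qquad\text{and hence}\qquad M_x+N_y=0 .
\label{k}
\end{equation}

The main step is to show that $MN$ vanishes identically. Suppose that
$MN\neq0$ on an open set. By (\ref{shear}) we may shrink this set so that
$\sigma\neq0$. Define
\begin{equation}
D_1=N^{-1}\partial_x,\qquad D_2=M^{-1}\partial_y,\qquad
D_3=\sigma^{-1}\partial_u ,
\end{equation}
and define $\tau$, $w$, $\gamma$, $\chi$ by
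\begin{equation}
M_x=-N_y=(1+\tau)MN,\qquad w=1-\tau,\qquad \gamma=D_3\tau,\qquad
\chi=\frac{2k}{\sigma^2}.
\label{tau}
\end{equation}
It follows from (\ref{MN}) that
\begin{equation}
D_1\partial_u=\partial_uD_1+\sigma D_1,\qquad
D_2\partial_u=\partial_uD_2-\sigma D_2 .
\label{comm}
\end{equation}
The product $MN$ does not depend on $u$. The $u$-derivative of the first
formula in (\ref{tau}) is therefore
\begin{equation}
(\sigma M)_x=(\sigma N)_y=-\gamma\sigma MN .
\label{sM}
\end{equation}
Together with (\ref{tau}), this yields
\begin{equation}
D_1\ln|\sigma|=-(1+\tau+\gamma),\qquad D_2\ln|\sigma|=1+\tau-\gamma .
\label{Dsigma}
\end{equation}
Combining (\ref{Dsigma}) with (\ref{MN}) and (\ref{k}) we find
\begin{equation}
\begin{aligned}
D_1A&=-\sigma(\gamma+\tau), &\quad D_1B&=\sigma, &\quad
D_1\ln|\chi|&=2(\gamma+\tau),\\
D_2A&=\sigma, & D_2B&=\sigma(\gamma-\tau), &
D_2\ln|\chi|&=2(\gamma-\tau).
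\end{aligned}
\label{table}
\end{equation}

Write (\ref{shear}) as $\partial_u\ln|\sigma|+A+B=\sigma\chi$, and apply $D_1$
and $D_2$ to it. By (\ref{comm}), (\ref{Dsigma}) and (\ref{table}) the results
are
\begin{equation}
-D_3\gamma-3\gamma-2\tau=\chi(\gamma-w),\qquad
-D_3\gamma+3\gamma-2\tau=\chi(\gamma+w),
\end{equation}
or equivalently
\begin{equation}
3\gamma=\chi w,\qquad D_3\gamma=-2\tau-\chi\gamma .
\label{two}
\end{equation}
If $w$ vanished on an open set, we would have $\tau=1$ and $\gamma=0$ there,
contrary to the second equation. We may thus assume that $w\neq0$, and then
$\gamma\neq0$ by the first.

Next put $p=D_1\tau$. The equality of the mixed derivatives of $B$ is
$[\sigma M(\gamma-\tau)]_x=(\sigma N)_y$. By (\ref{sM}) it reduces to
\begin{equation}
D_1\gamma=p-\gamma(1+\tau-\gamma).
\label{Dgamma}
\end{equation}
On the other hand, the first equation in (\ref{two}) and (\ref{table}) give
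$D_1\gamma=2\gamma(\gamma+\tau)-\gamma p/w$. Comparison of the two expressions
leads to the algebraic relation
\begin{equation}
\gamma\,[\,p-w(4-3w)\,]=w(\gamma^2-p).
\label{alg}
\end{equation}
Finally, the first rule in (\ref{comm}), applied to $\tau$, says that
$D_1(\sigma\gamma)=p_u+\sigma p$. By (\ref{Dsigma}) and (\ref{Dgamma}) this is
\begin{equation}
D_3p=-2\gamma(1+\tau).
\label{Dp}
\end{equation}

Let us fix $x$ and $y$. Since $\gamma\neq0$, we can use $w$ instead of $u$ as
the independent variable, and then $D_3=-\gamma\,d/dw$. Eqs.\ (\ref{Dp}) and
(\ref{two}) become linear:
\begin{equation}
\frac{dp}{dw}=4-2w,\qquad
\frac{d\gamma^2}{dw}=4(1-w)+\frac{6\gamma^2}{w}.
\end{equation}
Their general solutions, with constants $K_1$ and $K_2$, are
\begin{equation}
p=K_1+4w-w^2,\qquad \gamma^2=K_2w^6+w^2-\tfrac45w .
\end{equation}
The square of (\ref{alg}) now reads
\begin{equation}
\left(K_2w^6+w^2-\tfrac45w\right)\left(K_1+2w^2\right)^2
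=\left[w(\gamma^2-p)\right]^2 .
\end{equation}
Both sides are polynomials in $w$. They agree on an interval, so they are
identical. But the left side has a zero of order $1$ or $5$ at $w=0$, while the
right side is the square of a polynomial. This contradiction proves that
$\theta_x\theta_y\equiv0$.

Near each point of a dense open set we are left with one of two possibilities,
up to an interchange of $x$ and $y$.

(i) The angle $\theta$ is constant. Then $k=k(u)$ by (\ref{k}). Hence $\Hess H$
depends only on $u$ and has fixed eigenvectors.

(ii) $\theta_x=0$ and $\theta_y\neq0$. We take $\theta$ as the coordinate $y$.
Then $a_y=0$ and $M=0$, and (\ref{k}) gives $N_y=0$, that is $b_y=0$. Thus
$b=P(u,x)$, $a=P_x$ and $\X=\Z(u)+P\e_1(y)$. Now
$\nabla H=-\Z_{uu}-P_{uu}\e_1$, where $P_{uu}$ can be regarded as a function of
$u$ and $P$. Eq.\ (\ref{vac}) determines it as
$-P_{uu}=2\rho(u)/P+\mu P$, so that
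\begin{equation}
\nabla H=-\Z_{uu}+\left(\frac{2\rho(u)}{|\X-\Z|^2}+\mu\right)(\X-\Z).
\label{force}
\end{equation}

It remains to remove the restriction to a dense set. Let the wave be diagonal
in some coordinates and of type $N$, for $u$ in an open interval $J$ and
$\zeta=X+iY$ in a disc. The function $F=H_{\zeta\zeta}$ does not vanish. By
Theorem 2 and the above, on a dense open set either $F=F(u)$ with locally
constant argument, or $F=-\rho/(\zeta-Z)^2$, where $Z$ is $\Z$ written as a
complex number. By continuity
\begin{equation}
F^{-1/2}=\alpha(u)\zeta+\beta(u)
\label{linear}
\end{equation}
everywhere, with smooth $\alpha$ and $\beta$.

Where $\alpha\neq0$ only case (ii) can occur. There $Z=-\beta/\alpha$ and
$\rho=-\alpha^{-2}$ are smooth, $\rho$ is real and (\ref{force}) holds, again
by continuity. Evaluated at a fixed $\zeta$, (\ref{force}) gives
\begin{equation}
|Z_{uu}|\leq|\nabla H|+(2|F|+|\mu|)\,|\zeta-Z| .
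\end{equation}
Suppose that a component of $\{\alpha\neq0\}$ has an end point inside $J$. By
Gronwall's inequality $Z$ stays bounded as this point is approached. However,
$\alpha\to0$ and $\beta\to F^{-1/2}\neq0$ there, so $|Z|\to\infty$. Hence
$\alpha$ vanishes either nowhere or everywhere. In the latter case the argument
of $F(u)$ has zero derivative on a dense set, and (i) holds in the whole region.

The substitution $\X\to\X+\Z(u)$, $W\to W+\Z_u\cdot\X+W_0(u)$ preserves the
form (\ref{brink}). It replaces $H$ by $H(u,\X+\Z)+\Z_{uu}\cdot\X$ plus an
arbitrary function of $u$. In case (ii) this makes (\ref{force}) axisymmetric.
In case (i) it removes the linear terms, if $\Z$ solves
$\Z_{uu}=-\nabla H(u,\Z)$. The resulting waves are diagonalized in
\cite{rosen},\cite{ivanov}, and we arrive at the complete list.

\result{Theorem 3}{A four-dimensional $pp$-wave with $\Delta H=2\mu(u)$ has
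orthogonal coordinates near a point of type $N$ if and only if there are
coordinates (\ref{brink}) near this point in which
\begin{equation}
H=\tfrac12k(u)(Y^2-X^2)+\tfrac12\mu P^2
\qquad\text{or}\qquad
H=2\rho(u)\ln P+\tfrac12\mu P^2 ,
\end{equation}
where $P^2=X^2+Y^2$. In particular, a vacuum $pp$-wave is diagonalizable near a
point of non-zero curvature if and only if it is a plane wave of constant
polarization or axisymmetric there.}

The second family with $\mu=0$ is the exterior field of a beam of light
\cite{bonnor}. For vacuum waves which are not plane, the sufficient condition of
\cite{ivanov} is therefore necessary.

Most of the familiar solutions fail already the test (\ref{linear}). This is
true of $H=\mathrm{Re}\,\zeta^m$ with $m\neq0,1,2$, of
$H=\mathrm{Re}\,e^\zeta$, and of the field of two parallel beams. None of them
is diagonal in any coordinates. The same holds for $H=2\rho\ln P+cX$ with
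$\rho,c\neq0$, which violates (\ref{force}). Consequently such waves cannot be
the incoming waves of a collision described by a diagonal metric.

Theorems 1 and 2 cover also the vacuum waves with $n>2$ and the general null
Maxwell fields. For these we have not reduced (\ref{main}) to an explicit list.

\section{Waves with sources}

When pure radiation is allowed, the only restriction on the profile is
$\Delta H\geq0$, and the diagonal waves are much more numerous.

Let $\Gamma(\varphi)$ be any plane curve, parametrized by arc length, with unit
normal $\mathbf n$ and $\mathbf n_\varphi=\kappa(\varphi)\Gamma_\varphi$. Let
$H=H(u,P)$, where $P$ is now the signed distance from the curve. The family
$\X=\Gamma(\varphi)+P(u,r)\,\mathbf n(\varphi)$ satisfies (\ref{main}) if
$P_{uu}=-H_P$, and
\begin{equation}
ds^2=2\,du\,dv-P_r^2\,dr^2-\left(1+\kappa(\varphi)P\right)^2d\varphi^2 .
\label{parallel}
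\end{equation}
So the main equation of \cite{ivanov} works for fronts of arbitrary shape, and
the circle is just a special case.

In (\ref{parallel}) one family of coordinate lines is straight. This is not
necessary either. Take $\theta=x+y$ and
\begin{equation}
a=E_1+E_2,\quad b=E_1+\tfrac12E_2,\quad
E_1=\alpha_1(u)\,e^{x-y},\quad E_2=\alpha_2(u)\,e^{2x-y/2},
\label{example}
\end{equation}
with arbitrary positive $\alpha_1$ and $\alpha_2$. Eqs.\ (\ref{four}) are
satisfied, and
\begin{equation}
X+iY=e^{i(x+y)}\left(\frac{E_1}{1+i}+\frac{E_2}{2+i}\right).
\end{equation}
By (\ref{eigen}) the wave is of type $N$ where
$\alpha_1''/\alpha_1\neq\alpha_2''/\alpha_2$, and both families of principal
lines are curved. For $\alpha_1=\cos u$, $\alpha_2=\cos2u$ and $|u|<\pi/4$ the
energy density is positive.

Let us show how to test a given profile of type $N$. The frame $\e_1,\e_2$ is
now the known eigenframe of $\Hess H$, with angle $\theta(u,\X)$. We regard
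$\V=\X_u$ as a function of $u$ and $\X$. Then (\ref{main}) implies
\begin{equation}
\theta_u+\V\cdot\nabla\theta=0,\qquad
\e_1\cdot\nabla_{\e_2}\V=\e_2\cdot\nabla_{\e_1}\V=0,\qquad
\V_u+\nabla_\V\V=-\nabla H .
\label{euler}
\end{equation}
Conversely, given a solution $\V$, choose coordinates $x,y$ along the principal
lines at one value of $u$ and carry them with the flow of $\V$. The first
equation keeps $\e_i$ constant along the flow. The second makes $\e_i$ an
eigenvector of $\nabla\V$, so $\partial_i\X$ stays parallel to $\e_i$. The
third completes (\ref{main}).

Usually $\V$ can be found without integration. Put $\kappa_i=\e_i(\theta)$ and
$V_i=\V\cdot\e_i$, and suppose that $\kappa_1\kappa_2\neq0$. With
$\psi=\kappa_1V_1$ the first equation in (\ref{euler}) gives
$\kappa_2V_2=-\theta_u-\psi$. The second reads $\e_2(V_1)=\kappa_2V_2$,
$\e_1(V_2)=-\kappa_1V_1$. At fixed $u$ this is $d\psi=\psi\,\omega+\eta$, where
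\begin{equation}
\begin{aligned}
\omega(\e_1)&=\e_1(\ln|\kappa_2|)+\kappa_2, &\qquad
\eta(\e_1)&=\theta_u\,\e_1(\ln|\kappa_2|)-\e_1(\theta_u),\\
\omega(\e_2)&=\e_2(\ln|\kappa_1|)-\kappa_1, &
\eta(\e_2)&=-\kappa_1\theta_u .
\end{aligned}
\end{equation}
The exterior derivative gives $\psi\,d\omega=\omega\wedge\eta-d\eta$. Where
$d\omega\neq0$, this expresses $\V$ through derivatives of $H$, and
(\ref{euler}) becomes an explicit criterion.

The concrete waves discussed in \cite{ivanov} have factorized profiles
$H=f(u)h(\X)$. For such profiles of type $N$ the angle $\theta$ depends only on
$\X$, so a diagonal Rosen form requires $\nabla S\cdot\nabla\theta=0$. If
$\theta$ is constant, then $h=h_1(X)+h_2(Y)$ after a rotation of the axes.
Where $\nabla\theta\neq0$, we complete $\theta$ to orthogonal coordinates
$(\theta,\phi)$ in the plane and put $G=|\nabla\phi|^2$. Then $S=S(u,\phi)$,
and (\ref{hj}) and its $\theta$-derivative become
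\begin{equation}
S_u+\tfrac12GS_\phi^2+fh=0,\qquad G_\theta S_\phi^2=-2fh_\theta .
\label{fact}
\end{equation}
Note that $S_\phi$ cannot vanish on an open set, since $H$ would not depend on
$\X$ there.

If $G_\theta=0$ on an open set, then $h=h(\phi)$, and we can reparametrize
$\phi$ so that $G=1$. This makes $\phi$ the signed distance from a curve. If
$G_\theta\neq0$, the second equation in (\ref{fact}) gives
$S_\phi=|f|^{1/2}s(\phi)$ with $s\neq0$ on a smaller open set. The
$\phi$-derivative of the first equation, divided by $|f|$, is then
\begin{equation}
s\,\bigl(|f|^{-1/2}\bigr)_u=\tfrac12(Gs^2)_\phi+\frac f{|f|}\,h_\phi .
\end{equation}
The right side does not depend on $u$, so $|f|^{-1/2}$ is linear in $u$.
Together with Theorem 2 and (\ref{parallel}), this proves the following.

\result{Theorem 4}{Let $H=f(u)h(X,Y)$ be of type $N$ in a region where
$(|f|^{-1/2})_{uu}\neq0$. If the wave is diagonalizable, then near each point of
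a dense open set $h$ is either additively separable in suitable Cartesian axes,
or a function of the distance from a curve. Waves of both kinds are
diagonalizable for every $f$.}

The condition on $f$ cannot be dropped. In (\ref{example}) take
$\alpha_1=e^{2u}$ and $\alpha_2=e^{5u/2}$. Then $\X$ depends only on $x+u$ and
$y-u$, so $\X_{uu}$ is a function of $\X$ and $H$ can be chosen independent of
$u$. This wave is of neither kind, because neither family of its principal
lines is straight.

\section{Impulsive waves}

For $H=\delta(u)h(\X)$ the trajectories which are at rest ahead of the wave are
$\X=\X_0-u_+\nabla h(\X_0)$, with $u_+=\max(u,0)$. They lead to the known
continuous form \cite{ab},\cite{pv}. Where the eigenvalues $\lambda_1,\lambda_2$
of $\Hess h$ differ, choose $x,y$ along its principal lines, so that
$d\X_0=a_0\e_1dx+b_0\e_2dy$. The continuous form is then simply
\begin{equation}
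ds^2=2\,du\,dv-a_0^2(1-u_+\lambda_1)^2dx^2-b_0^2(1-u_+\lambda_2)^2dy^2 .
\label{imp}
\end{equation}
Thus every impulsive wave is diagonal away from the points with
$\lambda_1=\lambda_2$, including all the vacuum multipoles.

Theorem 3 shows that in vacuum this property is lost at any finite width. Let
$h$ be harmonic, and replace $\delta(u)$ by a smooth pulse $f(u)$. The wave
stays diagonalizable only if $h$ is a quadratic polynomial, or equals
$c\ln|\X-\Z|$ up to a constant.

A diagonal smoothing does exist if some radiation is added. Let $f\geq0$ have
unit integral and support in $[0,\varepsilon]$. Replace $u_+$ in the
trajectories and in (\ref{imp}) by the solution of $s_{uu}=f$ which vanishes for
$u<0$. By Theorem 1 the result is an exact $pp$-wave, with
$\nabla H=f\,\nabla h(\X_0)$. For $\lambda_1=-\lambda_2=\lambda$, (\ref{eigen})
gives
\begin{equation}
\Delta H=\frac{2fs\lambda^2}{1-s^2\lambda^2}.
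\end{equation}
Inside the pulse $0\leq s\leq\varepsilon$. For small $\varepsilon$ the energy
density is therefore non-negative, and its integral over $u$ is
$O(\varepsilon)$.

\section{Shock waves}

A shock wave has $H=0$ for $u<0$ and $H=h(\X)$ for $u>0$. Its profile is among
those excluded from Theorem 4, but the boundary condition at the front closes
this gap. Let the wave be of type $N$, and let its diagonal Rosen form be smooth
for $u\geq0$. We require the coordinates to be at rest when the wave arrives,
that is $\X_u=0$ at $u=0$.

Where $\nabla\theta\neq0$, eqs.\ (\ref{fact}) hold with $f=1$. At $u=0$ we have
$S_\phi=0$, so the second equation gives $h_\theta=0$. For $u>0$ it then gives
$G_\theta S_\phi^2=0$, and therefore $G_\theta=0$. As before, $h$ is a function
of the distance from a curve. Where $\theta$ is constant, $h$ is additively
separable.

Conversely, in both cases the equations of motion can be solved with zero
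initial velocity. They give (\ref{parallel}) in the first case and the Cartesian
form of \cite{ivanov} in the second. Locally and off a nowhere dense set, these
are all the shock waves of type $N$ which have a diagonal Rosen form at rest
ahead of the front.

\end{document}
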